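\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rank}{\mathrm{rank}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Fibered faces of L-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot with an L-space surgery is fibered, but an L-space link need not be a
fibered link. We show that for a non-split L-space link with two components,
every top-dimensional face of the Thurston norm ball is fibered. This fails for
three components, although the Thurston norm is still the Alexander norm. For any
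number of components, the exterior fibers if the graph of nonzero linking numbers
has at most two connected components. The main tool is the homological action on
sutured Floer homology.
\end{abstract}

\section{Introduction}

Heegaard Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSzAnn1}, singles out
a class of rational homology spheres called {\it L-spaces}: those $Y$ for which
$\dim\widehat{HF}(Y)=|H_1(Y)|$. One of the main topological consequences of the
theory is that a knot in $S^3$ with a nontrivial L-space surgery is fibered
\cite{OSzLens,Gh,NiFibred}.

A link in $S^3$ is an {\it L-space link} if all of its sufficiently large positive
integral surgeries are L-spaces \cite{GN,YLiu}. Algebraic links are examples, and
so are many hyperbolic links, such as the Borromean rings and one of the two
Whitehead links. Y.~Liu \cite{YLiu} observed that the fibering theorem does not
extend literally: a non-split L-space link need not be a fibered link. Cavallo and
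B.~Liu \cite{CL} found a subfamily whose members are fibered.

However, an orientation of a link picks out just one class in the first cohomology
of its exterior $X$. Call a class in $H^1(X;\mathbb Z)$ {\it fibered} if it is
induced by a fibration $X\to S^1$. By Thurston \cite{Th}, the fibered classes are
the lattice points in the open cones over certain top-dimensional faces of the
norm ball. The fibering problem for L-space links is to decide whether $X$ fibers,
and over which faces. Our main theorem solves it for two components.

\begin{thm}\label{thm:Two}
Let $L$ be a non-split L-space link with two components, and let $X$ be its
exterior. Then every class in $H^1(X;\mathbb Z)$ outside a finite union of lines
is fibered, so every top-dimensional face of the Thurston norm ball is fibered.
Moreover $\Delta_L\ne0$, and the Thurston norm equals the Alexander norm.
\end{thm}

Here $\Delta_L$ is the multivariable Alexander polynomial. The Alexander norm of a
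class is the width of the Newton polytope of $\Delta_L$ in that direction
\cite{McM}. Theorem~\ref{thm:Two} has the following consequence for Dehn filling.

\begin{cor}\label{cor:Fill}
Let $K_1\cup K_2$ be an L-space link with nonzero linking number. All but finitely
many Dehn fillings of its exterior along $K_2$ fiber over the circle. In
particular, if $K_2$ is unknotted, then twisting $K_1$ along $K_2$ gives a fibered
knot for all but finitely many numbers of twists.
\end{cor}

The closest earlier work is that of B.~Liu \cite{BLiu}; see also Dawra \cite{Daw}.
She computed the link Floer homology of a two-component L-space link, and hence
its Thurston norm, from the Alexander polynomials of the link and of both
components. Summands of dimension two and Euler characteristic zero can occur in
this computation. The Alexander polynomial of the link does not see them, and one
of them at a vertex of the link Floer polytope would give a face that is not
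fibered. For split links they do occur at vertices.

To exclude them we use the action of $H_1(M,\partial M)$ on sutured Floer homology
defined by Ni \cite{NiAct}. Ni showed that the action commutes with sutured
decompositions. The homology of the action therefore cannot vanish at a vertex
when the link is non-split. We show that the L-space condition forces it to vanish
on the summands in question. Wang \cite{Wang} used Ni's theorem in a related way
to prove that link Floer homology detects split links.

\subsection{Links with more components}

For three components the conclusion on norms survives.

\begin{thm}\label{thm:Three}
Let $L$ be a non-split L-space link with three components. Then $\Delta_L\ne0$,
and the Thurston norm equals the Alexander norm. The coefficient of $\Delta_L$ at
a vertex of its Newton polytope is $\pm1$ or $\pm2$, and the dual face is fibered
if and only if the coefficient is $\pm1$.
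\end{thm}

\begin{rem}
The coefficient $\pm2$ occurs, so Theorem~\ref{thm:Two} is false for three
components. The link L7a7, with the appropriate chirality, is an L-space link
\cite{YLiu}. Its Alexander polynomial is
$$uvw-uv-uw+2u-2vw+v+w-1,$$
and every term lies at a vertex of the Newton polytope.
\end{rem}

The exterior of L7a7 still fibers, as the next result predicts. The {\it linking
graph} of $L$ has a vertex for each component of $L$, and an edge for each pair of
components with nonzero linking number. Let $c(L)$ be the number of connected
components of this graph.

\begin{thm}\label{thm:Graph}
Let $L$ be a non-split L-space link with at least two components.
\begin{enumerate}
\item If $c(L)\le2$, then the exterior of $L$ fibers over the circle.
\item If $c(L)\le3$, then $\Delta_L\ne0$.
\end{enumerate}
\end{thm}

Split links and boundary links have $\Delta_L=0$, and the vanishing of $\Delta_L$
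is a concordance invariant \cite{Ka}. This gives an analogue of the fact that
nontrivial L-space knots are not slice.

\begin{cor}
A non-split L-space link with at least two components and $c(L)\le3$ is not
concordant to a split link or to a boundary link.
\end{cor}

We do not settle the fibering problem in full. When $c(L)\ge3$, we do not know
whether the exterior always fibers.

Section~2 sets up the action on the link Floer complex and studies it at a vertex.
Section~3 brings in the L-space condition and proves Theorems~\ref{thm:Two}
and~\ref{thm:Three}. In Section~4 we use linking numbers to reduce
Theorem~\ref{thm:Graph} to the computation of Section~3.

\section{Link Floer homology and the homological action}

All Floer homology is taken over $\F=\mathbb Z/2\mathbb Z$. Throughout,
$L=K_1\cup\dots\cup K_l$ is an oriented link in $S^3$ with $l\ge2$, and $X$ is its
exterior. We identify $H^1(X;\mathbb Z)$ with $\mathbb Z^l$ by evaluating on the
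meridians. We write $[k]=\{1,\dots,k\}$, let $e_1,\dots,e_l$ be the standard basis
of $\mathbb Z^l$, and put $e_B=\sum_{i\in B}e_i$ for $B\subset[l]$.

\subsection{The link Floer complex}

Choose an admissible Heegaard diagram for $L$ with basepoints $w_i,z_i$ on $K_i$.
The link Floer complex $\CC$ is the free $\F[U_1,V_1,\dots,U_l,V_l]$--module on
$\mathbb T_\alpha\cap\mathbb T_\beta$, with differential
\begin{equation}\label{eq:Diff}
\partial\mathbf x=\sum_{\mathbf y}\ \sum_{\substack{\psi\in\pi_2(\mathbf x,\mathbf y)\\ \mu(\psi)=1}}
\#\widehat{\mathcal M}(\psi)\prod_iU_i^{n_{w_i}(\psi)}V_i^{n_{z_i}(\psi)}\,\mathbf y;
\end{equation}
see \cite{OSzLink,Ze}. It has a Maslov grading, and an Alexander grading with
values in a translate of $\mathbb Z^l$. The variable $U_i$ has Maslov degree $-2$
and Alexander degree $-e_i$. The variable $V_i$ has degrees $0$ and $e_i$.
Reversing the orientation of $K_i$ exchanges $U_i$ with $V_i$ and negates the
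$i$th Alexander coordinate.

Setting all the variables to zero and taking homology gives
$\HFL(L)=\bigoplus_s\HFL(L,s)$. Let
$$P=\{s\mid\HFL(L,s)\ne0\}.$$
We will use two theorems of Ozsv\'ath and Szab\'o. The first \cite{OSzLink} is
\begin{equation}\label{eq:Euler}
\sum_s\chi(\HFL(L,s))\,t^s=\pm\Delta_L\cdot\prod_i(t_i^{1/2}-t_i^{-1/2}),
\end{equation}
with $\Delta_L$ symmetrized. The second \cite{OSzNorm} says that if $L$ is
non-split, then the Thurston norm $x$ satisfies
\begin{equation}\label{eq:Norm}
x(\varphi)+\sum_i|\varphi_i|=2\max_{s\in P}\ \varphi\cdot s.
\end{equation}

For $I\subset[l]$, let $\CC_I=\CC/(V_i:i\in I)$. Let $\CC_I(s)$ be its summand in
Alexander grading $s$, and put
$$N_I(s)=H_*(\CC_I(s)).$$
If $k\notin I$, then $V_k$ is injective on $\CC_I$ with cokernel
$\CC_{I\cup\{k\}}$. So there is a long exact sequence
\begin{equation}\label{eq:LES}
\cdots\to N_I(s-e_k)\xrightarrow{V_k}N_I(s)\xrightarrow{p}N_{I\cup\{k\}}(s)
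\xrightarrow{\delta}N_I(s-e_k)\to\cdots
\end{equation}
Its maps commute with the other variables. The map $\delta$ has Maslov degree
$-1$, and the other two have degree $0$.

\begin{lem}\label{lem:Support}
\begin{enumerate}
\item If $N_I(s)\ne0$, then some $s'\in P$ has $s'_i\ge s_i$ for all $i\in I$.
\item If $s$ is the only point $s'\in P$ with $s'_i\ge s_i$ for all $i\in[l]$,
then the quotient map $N_{[l]}(s)\to\HFL(L,s)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Every variable has degree $-1$ for the Maslov grading minus the sum of the
Alexander coordinates. So a coefficient of $\partial$ with nonzero constant term
is equal to $1$. By cancelling such coefficients, we replace $\CC$ by a homotopy
equivalent free complex whose basis is a basis of $\HFL(L)$. Now $\CC_I(s)$ is
spanned by monomial multiples of basis elements, where the monomials contain no
$V_i$ with $i\in I$. The grading $s'$ of such a basis element has $s'_i\ge s_i$
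for $i\in I$. Both claims follow.
\end{proof}

Given $j\ne k$, choose a generic path $\omega$ from $w_j$ to $w_k$ on the Heegaard
surface. Define $A_{jk}\co\CC\to\CC$ by the formula (\ref{eq:Diff}), with the term
of $\psi$ multiplied by the intersection number $\omega\cdot\partial_\alpha\psi$.
It preserves the Alexander grading, is linear over all the variables, and satisfies
\begin{equation}\label{eq:Homotopy}
\partial A_{jk}+A_{jk}\partial=U_jV_j+U_kV_k.
\end{equation}
This is the usual formula for relative homology maps \cite{BLS,Ze}. The right side
counts the $\alpha$--boundary degenerations whose domains contain an endpoint of
$\omega$. In particular, $A_{jk}$ acts on $\HFL(L,s)$, and on $N_I(s)$ whenever
$j,k\in I$.

\begin{lem}\label{lem:Rank}
Let $j\in I$ and $k\notin I$. Then the maps in {\rm(\ref{eq:LES})} satisfy
$$\delta\circ A_{jk}\circ p=U_k\co N_I(s)\to N_I(s-e_k).$$
So the rank of $A_{jk}$ on $N_{I\cup\{k\}}(s)$ is at least the rank of this map
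$U_k$.
\end{lem}
\begin{proof}
Let $y\in\CC_I(s)$ be a cycle. The chain $A_{jk}y\in\CC_I(s)$ lifts a cycle
representing $A_{jk}p[y]$. Since $V_j=0$ in $\CC_I$, equation (\ref{eq:Homotopy})
gives $\partial(A_{jk}y)=V_k(U_ky)$. Hence $\delta A_{jk}p[y]=[U_ky]$.
\end{proof}

\subsection{The action at a vertex}

Let $\gamma$ consist of two meridional sutures on each component of $\partial X$.
Juh\'asz \cite{Ju1} identified $\HFL(L)$ with $SFH(X,\gamma)$. The Alexander
grading becomes the decomposition by relative Spin$^c$ structures.

For a balanced sutured manifold $(M,\gamma)$ and $\zeta\in H_1(M,\partial M)$, Ni
\cite{NiAct} defined an operator $A_\zeta$ on $SFH(M,\gamma)$. It has square zero,
and it vanishes if $\zeta$ is torsion. By its definition, $A_{jk}$ on $\HFL(L)$ is
$A_\zeta$ for the class of an arc from $K_j$ to $K_k$.

A well-groomed decomposition $(M,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$
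exhibits $SFH(M',\gamma')$ as a direct summand of $SFH(M,\gamma)$ \cite{Ju2}. Let
$\iota$ and $\pi$ be the inclusion and the projection, and let
$i_*\co H_1(M,\partial M)\to H_1(M',\partial M')$ be the natural map.

\begin{thm}[Ni {\cite[Theorem~1.1]{NiAct}}]\label{thm:Ni}
For every $\zeta\in H_1(M,\partial M)$ we have
$A_\zeta\circ\iota=\iota\circ A_{i_*\zeta}$ and
$\pi\circ A_\zeta=A_{i_*\zeta}\circ\pi$.
\end{thm}

The proof compares the weights of individual holomorphic disks, so it applies over
$\F$.

Call $\varphi\in H^1(X;\mathbb Z)$ {\it generic} if all $\varphi_i$ are nonzero and
$s\mapsto\varphi\cdot s$ is injective on $P$. The other classes lie in finitely
many hyperplanes. For generic $\varphi$, let $s(\varphi)$ be the point of $P$ that
maximizes $\varphi\cdot s$, and let
$$G(\varphi)=\HFL(L,s(\varphi)).$$
Part (1) of the next proposition is the argument by which Ni showed that the
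contact class of a hierarchy survives the action. We apply it inside one summand.

\begin{prop}\label{prop:Vertex}
Suppose $L$ is non-split and $\varphi$ is generic. Put $G=G(\varphi)$.
\begin{enumerate}
\item For all $j\ne k$, we have $2\,\rank(A_{jk}|_G)<\dim G$.
\item If $\chi(G)\ne0$, then every $A_{jk}$ vanishes on $G$.
\item The class $\varphi$ is fibered if and only if $\dim G=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $L$ is non-split, $X$ is irreducible and has incompressible boundary. Choose
an incompressible, norm-minimizing surface $S$ dual to $\varphi$ with no closed
components. We may assume that $\partial S$ meets each boundary torus in
coherently oriented parallel curves, which intersect the sutures minimally. Every
$\varphi_i$ is nonzero, so $S$ meets each annulus of $R(\gamma)$ in coherently
oriented spanning arcs. Thus the decomposition
$$(X,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$$
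is well-groomed. The surfaces $R_\pm(\gamma')$ are copies of $S$, so
$(M',\gamma')$ is taut, and $SFH(M',\gamma')\ne0$.

By the decomposition formula \cite[Theorem~1.3]{Ju2} and the adjunction inequality
\cite[Theorem~4.1]{Ju3}, the summand $SFH(M',\gamma')$ consists of the Spin$^c$
structures on which the evaluation on $S$ is extremal. With the appropriate
orientation of $S$, we therefore have
$$SFH(M',\gamma')\cong G.$$
This isomorphism respects the relative $\mathbb Z/2\mathbb Z$--gradings.

(1) By Gabai \cite{G1}, the decomposition extends to a well-groomed hierarchy that
ends in product balls. Composing the inclusions and the projections gives maps
$\iota\co\F\to G$ and $\pi\co G\to\F$ with $\pi\iota=\mathrm{id}$. The first
relative homology of a union of balls is zero. So Theorem~\ref{thm:Ni} gives
$A_{jk}\iota=0$ and $\pi A_{jk}=0$. Hence $\iota(1)$ lies in the kernel of
$A_{jk}$ but not in its image. As $A_{jk}^2=0$, the image is a proper subspace of
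the kernel, which is the claim.

(2) The Euler characteristic of $SFH(M',\gamma')$ is zero unless
$H_1(M',R_-(\gamma'))$ is finite \cite{FJR}. So if $\chi(G)\ne0$, then
$H_1(M',R_-;\mathbb Q)=0$. Since $\chi(M',R_-)=0$, we get
$H_2(M',R_-;\mathbb Q)=0$. The surface $R_-$ has no closed components, so
$H_2(M';\mathbb Q)=0$. By duality, $H_1(M',\partial M')$ is torsion. Thus
$A_{i_*\zeta}=0$ for every $\zeta$, and Theorem~\ref{thm:Ni} shows that $A_\zeta$
vanishes on $G$.

(3) The class $\varphi$ is fibered if and only if $(M',\gamma')$ is a product. A
product has sutured Floer homology of dimension one. Any other taut balanced
sutured manifold has sutured Floer homology of rank at least two
\cite{NiFibred,Ju2,Ju3}.
\end{proof}

\section{L-space links with at most three components}

From now on $L$ is an L-space link. This property does not depend on the
orientation of $L$. The large surgery formula of Manolescu and Ozsv\'ath \cite{MO}
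has the following consequence \cite{GN,YLiu}: for every $s$,
\begin{equation}\label{eq:Free}
N_\emptyset(s)\cong\F[U],
\end{equation}
where each $U_iV_i$ acts as $U$, and this group lies in even Maslov gradings. In
subscripts we abbreviate $\{j\}$ to $j$, $\{j,k\}$ to $jk$, and so on.

\begin{lem}\label{lem:Dich}
For all $s$ and all $j\ne k$, the following hold.
\begin{enumerate}
\item $\dim N_j(s)\le1$, and $N_j(s)$ lies in even Maslov grading.
\item If $N_j(s)\ne0$, then $U_j\co N_\emptyset(s)\to N_\emptyset(s-e_j)$ is an
isomorphism.
\item If $N_j(s)$ and $N_j(s-e_k)$ are both nonzero, then one of the maps $U_k$
and $V_k$ between them is an isomorphism, and the other is zero.
\end{enumerate}
\end{lem}
\begin{proof}
For any $i$, the maps $U_i$ and $V_i$ between $N_\emptyset(s)$ and
$N_\emptyset(s-e_i)$ are $\F[U]$--linear, and their composition is $U$. By
(\ref{eq:Free}), one of them is an isomorphism and the other is $U$ times an
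isomorphism.

In particular $V_j$ is injective, so $N_j(s)$ is its cokernel by (\ref{eq:LES}).
This cokernel is zero if $V_j$ is an isomorphism. Otherwise it is
$N_\emptyset(s)/U\cong\F$, and $U_j$ is an isomorphism. This proves (1) and (2).
For (3), take $i=k$ and reduce modulo $U$.
\end{proof}

Computing link Floer homology from a cube of the modules (\ref{eq:Free}) goes back
to Gorsky and N\'emethi \cite{GN2}. Y.~Liu \cite{YLiu} used such a cube to bound
the coefficients of $\Delta_L$. The next proposition adds the action to that count.

\begin{prop}\label{prop:Cube}
Let $J\subset[l]$ with $1\le|J|\le3$. Suppose that $N=N_J(s)$ is nonzero, and that
for all distinct $j,k\in J$:
\begin{itemize}
\item[\rm(a)] $2\,\rank(A_{jk}|_N)<\dim N$;
\item[\rm(b)] $A_{jk}$ vanishes on $N$ if $\chi(N)\ne0$.
\end{itemize}
Then $\dim N=|\chi(N)|$. This number is $1$ if $|J|\le2$, and it is $1$ or $2$ if
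$|J|=3$.
\end{prop}
\begin{proof}
The case $|J|=1$ is Lemma~\ref{lem:Dich}(1).

Let $J=\{1,2\}$. By (\ref{eq:LES}), $\dim N\le2$. If equality holds, then $N_1(s)$
and $N_1(s-e_2)$ are both nonzero, and $V_2$ is zero between them. So $U_2$ is an
isomorphism by Lemma~\ref{lem:Dich}(3). Lemma~\ref{lem:Rank} gives
$\rank(A_{12}|_N)\ge1$, contrary to (a). Hence $\dim N=1$.

Let $J=\{1,2,3\}$. Regard the spaces $N_1(s-e_B)$, for $B\subset\{2,3\}$, as the
corners of a square. Let $r$ be the number of nonzero corners. For
$\{j,k\}=\{2,3\}$, the sequences (\ref{eq:LES}) give
\begin{gather}
\dim N\le\dim N_{1j}(s)+\dim N_{1j}(s-e_k)\le r,\label{eq:Bound}\\
\chi(N)=\sum_{B\subset\{2,3\}}(-1)^{|B|}\dim N_1(s-e_B).\notag
\end{gather}
Since $N\ne0$, we have $r\ge1$. We consider the possibilities in turn.

\smallskip
\noindent{\bf Case 1.} Either $r=1$, or $r=2$ and the nonzero corners are
opposite. Then $|\chi(N)|=r$, so $\dim N=|\chi(N)|=r$.

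\smallskip
\noindent{\bf Case 2.} We have $r=2$, and the nonzero corners differ by $e_k$. Let
$j$ be the other element of $\{2,3\}$. Either $p$ or $\delta$ identifies the
spaces $N_{1j}(s)$ and $N_{1j}(s-e_k)$ with these two corners, compatibly with
$U_k$ and $V_k$. If $V_k$ is an isomorphism between them, then $N=0$. Otherwise
$U_k$ is an isomorphism, and $\rank(A_{1k}|_N)\ge1$ by Lemma~\ref{lem:Rank}. As
$\dim N\le2$, this contradicts (a). So this case does not occur.

\smallskip
\noindent{\bf Case 3.} We have $r=3$. Then $\chi(N)=\pm1$, so $\dim N$ is $1$ or
$3$. Suppose it is $3$. Then (\ref{eq:Bound}) is an equality for both choices of
$j$, so $V_2$ and $V_3$ vanish on all edges of the square. Choose an edge whose
ends are both nonzero, say in the direction $e_k$. By Lemma~\ref{lem:Dich}(3),
$U_k$ is nonzero on this edge. For $t=s$ and $t=s-e_k$ there is a short exact
sequence
$$0\to N_1(t)\to N_{1j}(t)\to N_1(t-e_j)\to0.$$
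The map $U_k$ takes the first sequence to the second, and it is nonzero on the
subspace or on the quotient. So it is nonzero on $N_{1j}(s)$. By
Lemma~\ref{lem:Rank}, $A_{1k}$ is nonzero on $N$, contrary to (b). Hence
$\dim N=1$.

\smallskip
\noindent{\bf Case 4.} We have $r=4$. By Lemma~\ref{lem:Dich}(2), the map
$U_1\co N_\emptyset(t)\to N_\emptyset(t-e_1)$ is an isomorphism for all four
points $t=s-e_B$. Two applications of the five lemma to (\ref{eq:LES}) show that
$$U_1\co N_{23}(s)\to N_{23}(s-e_1)$$
is an isomorphism. These two spaces have the same finite dimension $n$. Then
$\dim N\le2n$ by (\ref{eq:LES}), while $\rank(A_{21}|_N)\ge n$ by
Lemma~\ref{lem:Rank}. This contradicts (a), so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Two} and~\ref{thm:Three}]
Let $l$ be $2$ or $3$, and let $\varphi$ be generic. Reorient $L$ so that every
$\varphi_i$ is positive, and put $s=s(\varphi)$. No other point $s'\in P$ has
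$s'_i\ge s_i$ for all $i$. So Lemma~\ref{lem:Support}(2) gives an isomorphism
$$N_{[l]}(s)\cong G(\varphi).$$
It is induced by a quotient map, so it commutes with each $A_{jk}$. By
Proposition~\ref{prop:Vertex}, the hypotheses of Proposition~\ref{prop:Cube} hold.
Therefore
$$\dim G(\varphi)=|\chi(G(\varphi))|.$$
This number is $1$ if $l=2$, and it is $1$ or $2$ if $l=3$.

By (\ref{eq:Euler}), it follows that $\Delta_L\ne0$. The number above is the
absolute value of the coefficient of $\Delta_L$ at the vertex of the Newton
polytope that maximizes $\varphi$. Comparing the widths of the two sides of
(\ref{eq:Euler}) in the direction $\varphi$, we get
$$2\,\varphi\cdot s=\|\varphi\|_A+\sum_i|\varphi_i|,$$
where $\|\cdot\|_A$ is the Alexander norm. So $x(\varphi)=\|\varphi\|_A$ by
(\ref{eq:Norm}). The rays through generic classes are dense, so the two norms
agree everywhere.

Finally, by Proposition~\ref{prop:Vertex}(3), $\varphi$ is fibered exactly when
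the coefficient is $\pm1$. When $l=2$, this holds for every generic class. The
open cone over each top-dimensional face contains generic classes, so the
statements about faces follow from \cite{Th}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Fill}]
The link is non-split, because its linking number is nonzero. For the same reason,
restriction to the boundary torus $T_2$ of $K_2$ is an isomorphism
$H^1(X;\mathbb Q)\to H^1(T_2;\mathbb Q)$. So each slope on $T_2$ is the kernel of
a class $\varphi\in H^1(X;\mathbb Z)$ that is unique up to scale, and different
slopes give different lines. By Theorem~\ref{thm:Two}, $\varphi$ is fibered for
all but finitely many slopes. Its fibers meet $T_2$ in the given slope, so the
fibration extends over the filling.
\end{proof}

\section{The linking graph}

For $l\ge4$ the cube at a vertex is too large for Proposition~\ref{prop:Cube}. We
will find a vertex at which all but $c(L)$ of its directions can be discarded.

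Number the components so that each connected component of the linking graph
occupies an interval of $[l]$. Let $J$ be the set of initial elements of these
intervals, so that $|J|=c(L)$ and $1\in J$. We may arrange that for every
$k\notin J$ there is an $i<k$ with $\lk(K_i,K_k)\ne0$. Once an orientation of $L$
is chosen, let $s=(s_1,\dots,s_l)$ be the largest point of $P$ in the
lexicographic order.

We need the standard effect of erasing a component \cite{OSzLink,MO}. Fix $k$, and
let $\ell=(\lk(K_i,K_k))_{i\ne k}$. The part of $\CC$ whose $k$th Alexander
coordinate is a fixed $u$ is a complex over $\F[U_i,V_i:i\ne k]$. For $u\gg0$ it
is the complex obtained by setting $V_k=1$, and for $u\ll0$ it is the complex
obtained by setting $U_k=1$. Both are homotopy equivalent to the link Floer
complex of $L-K_k$. The Alexander gradings are translated by $\ell/2$ in one case
and by $-\ell/2$ in the other.

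\begin{lem}\label{lem:Vanish}
The link $L$ can be oriented so that, for every $k\notin J$,
$$N_{[k-1]}(s_1,\dots,s_k,t)=0\quad\text{for all }t=(t_{k+1},\dots,t_l).$$
\end{lem}
\begin{proof}
We orient the components in order, making an arbitrary choice for those in $J$.
Reversing $K_k$ changes neither $s_1,\dots,s_{k-1}$ nor the truth of the statement
for smaller indices. So it suffices to treat one index $k\notin J$.

Put $I=[k-1]$ and $\sigma=(s_1,\dots,s_{k-1})$. Write $N_I(\tau,\pm\infty,t)$ for
the stable value of $N_I(\tau,u,t)$ as $u\to\pm\infty$. By
Lemma~\ref{lem:Support}(1), both stable values vanish for all $t$ whenever $\tau$
is lexicographically larger than $\sigma$.

Let $\ell_I=(\lk(K_i,K_k))_{i\in I}$, which is nonzero by our numbering. The
description of erasing $K_k$ gives a sign $\epsilon$ and a vector $v$ with
$$N_I(\tau,+\infty,t)\cong N_I(\tau+\epsilon\ell_I,-\infty,t+v)$$
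for all $\tau$ and $t$. One of the vectors $\sigma+\epsilon\ell_I$ and
$\sigma-\epsilon\ell_I$ is lexicographically larger than $\sigma$. In the first
case $N_I(\sigma,+\infty,t)=0$ for all $t$. In the second case
$N_I(\sigma,-\infty,t)=0$ for all $t$. Reversing $K_k$ exchanges $+\infty$ and
$-\infty$, so we may orient $K_k$ to make
$$N_I(\sigma,+\infty,t)=0\quad\text{for all }t.$$

If $u>s_k$, then $N_{[k]}(\sigma,u,t)=0$ by Lemma~\ref{lem:Support}(1). By
(\ref{eq:LES}), the map
$$V_k\co N_I(\sigma,u-1,t)\to N_I(\sigma,u,t)$$
is then an isomorphism. Hence
$N_I(\sigma,s_k,t)\cong N_I(\sigma,+\infty,t)=0$.
\end{proof}

\begin{lem}\label{lem:Reduce}
With the orientation of Lemma~\ref{lem:Vanish}, there is an isomorphism
$$N_{[l]}(s)\cong N_J(s-e_{[l]\setminus J}).$$
It shifts the Maslov grading by a constant, and it commutes with $A_{ij}$ for all
distinct $i,j\in J$.
\end{lem}
\begin{proof}
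For $0\le k\le l$, let $s^{(k)}$ be obtained from $s$ by subtracting $e_i$ for all
$i>k$ with $i\notin J$. Put
$$E_k=N_{[k]\cup J}(s^{(k)}).$$
Then $E_l$ and $E_0$ are the two sides of the claimed isomorphism. If $k\in J$,
then $E_k=E_{k-1}$.

Let $k\notin J$. By Lemma~\ref{lem:Vanish}, $N_{[k-1]}$ vanishes at every point
whose first $k$ coordinates are $s_1,\dots,s_k$. Apply (\ref{eq:LES}) successively
for the elements of $J$ that are larger than $k$. It shows that $N_{[k-1]\cup J}$
also vanishes at all such points, and in particular at $s^{(k)}$. Therefore the
connecting homomorphism for $V_k$,
$$\delta\co E_k\to N_{[k-1]\cup J}(s^{(k)}-e_k)=E_{k-1},$$
is an isomorphism. For $i,j\in J$, the operator $A_{ij}$ is a chain map on
$\CC_{[k-1]\cup J}$ that commutes with $V_k$. So it commutes with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Graph}]
Suppose $c(L)\le3$, and orient $L$ as in Lemma~\ref{lem:Vanish}. For large $n$,
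the class $\varphi=(n^{l-1},\dots,n,1)$ is generic and $s(\varphi)=s$. By
Lemmas~\ref{lem:Support}(2) and~\ref{lem:Reduce},
$$G(\varphi)\cong N_J(s-e_{[l]\setminus J}).$$
This isomorphism commutes with $A_{ij}$ for $i,j\in J$, and it preserves the Euler
characteristic up to sign. By Proposition~\ref{prop:Vertex}, the right side
satisfies the hypotheses of Proposition~\ref{prop:Cube}. So
$\chi(G(\varphi))\ne0$, and $\Delta_L\ne0$ by (\ref{eq:Euler}). If $c(L)\le2$,
then $\dim G(\varphi)=1$, and $\varphi$ is fibered by
Proposition~\ref{prop:Vertex}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} J. Baldwin, A. Levine, S. Sarkar, {\it Khovanov homology and knot
Floer homology for pointed links}, J. Knot Theory Ramifications 26 (2017).

\bibitem{CL} A. Cavallo, B. Liu, {\it Fibered and strongly quasi-positive L-space
links}, preprint (2020).

\bibitem{Daw} N. Dawra, {\it On the link Floer homology of L-space links},
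preprint (2015).

\bibitem{FJR} S. Friedl, A. Juh\'asz, J. Rasmussen, {\it The decategorification of
sutured Floer homology}, J. Topol. 4 (2011), 431--478.

\bibitem{G1} D. Gabai, {\it Foliations and the topology of $3$--manifolds},
J. Differential Geom. 18 (1983), 445--503.

\bibitem{Gh} P. Ghiggini, {\it Knot Floer homology detects genus-one fibred knots},
Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{GN2} E. Gorsky, A. N\'emethi, {\it Lattice and Heegaard Floer homologies
of algebraic links}, Int. Math. Res. Not. (2015), 12737--12780.

\bibitem{GN} E. Gorsky, A. N\'emethi, {\it Links of plane curve singularities are
L-space links}, Algebr. Geom. Topol. 16 (2016), 1905--1912.

\bibitem{Ju1} A. Juh\'asz, {\it Holomorphic discs and sutured manifolds}, Algebr.
Geom. Topol. 6 (2006), 1429--1457.

\bibitem{Ju2} A. Juh\'asz, {\it Floer homology and surface decompositions}, Geom.
Topol. 12 (2008), 299--350.

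\bibitem{Ju3} A. Juh\'asz, {\it The sutured Floer homology polytope}, Geom. Topol.
14 (2010), 1303--1354.

\bibitem{Ka} A. Kawauchi, {\it On the Alexander polynomials of cobordant links},
Osaka J. Math. 15 (1978), 151--159.

\bibitem{BLiu} B. Liu, {\it Heegaard Floer homology of L-space links with two
components}, Pacific J. Math. 298 (2019), 83--112.

\bibitem{YLiu} Y. Liu, {\it L-space surgeries on links}, Quantum Topol. 8 (2017),
505--570.

\bibitem{MO} C. Manolescu, P. Ozsv\'ath, {\it Heegaard Floer homology and integer
surgeries on links}, arXiv:1011.1317.

\bibitem{McM} C. McMullen, {\it The Alexander polynomial of a $3$--manifold and the
Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

\bibitem{NiFibred} Y. Ni, {\it Knot Floer homology detects fibred knots}, Invent.
Math. 170 (2007), 577--608; erratum, 177 (2009), 235--238.

\bibitem{NiAct} Y. Ni, {\it Homological actions on sutured Floer homology}, Math.
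Res. Lett. 21 (2014), 1177--1197.

\bibitem{OSzAnn1} P. Ozsv\'ath, Z. Szab\'o, {\it Holomorphic disks and topological
invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{OSzLens} P. Ozsv\'ath, Z. Szab\'o, {\it On knot Floer homology and lens
space surgeries}, Topology 44 (2005), 1281--1300.

\bibitem{OSzLink} P. Ozsv\'ath, Z. Szab\'o, {\it Holomorphic disks, link invariants
and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008),
615--692.

\bibitem{OSzNorm} P. Ozsv\'ath, Z. Szab\'o, {\it Link Floer homology and the
Thurston norm}, J. Amer. Math. Soc. 21 (2008), 671--709.

\bibitem{Th} W. Thurston, {\it A norm for the homology of $3$--manifolds}, Mem.
Amer. Math. Soc. 59 (1986), 99--130.

\bibitem{Wang} J. Wang, {\it Link Floer homology also detects split links}, Bull.
Lond. Math. Soc. 53 (2021), 1037--1044.

\bibitem{Ze} I. Zemke, {\it Link cobordisms and functoriality in link Floer
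homology}, J. Topol. 12 (2019), 94--220.

\end{thebibliography}

\end{document}
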